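# The forward–reverse Brascamp–Lieb inequality for arbitrary subgroups of compact and nilpotent Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Brascamp–Lieb inequalities for sets in a compact or simply connected nilpotent Lie group, with homomorphisms replaced by inclusions of, and quotients by, arbitrary closed connected subgroups. The inequalities compare the measures of subsets of subgroups with the projections of a bounded product of these sets. We show that ellipsoids closed under the Lie bracket are extremal up to constants, and that an inequality holds if and only if a linear condition holds for every filtration of the Lie algebra. There is no restriction on step, dimension or normality, and endpoints are included. Consequences are a nonabelian form of Barthe's inequality for sets, the Brascamp–Lieb inequality for approximate subgroups, and a Larsen–Pink inequality for Haar measure.

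## 1. Introduction

The Brascamp–Lieb inequality [BL] bounds the measure of a subset of a vector space by a product of powers of the measures of its images in quotient spaces. Barthe's reverse inequality [Ba] bounds from below the measure of a sum of subsets of subspaces. Both are cases of the forward–reverse inequality; see [CL]. The euclidean theory rests on two facts: gaussians determine the constant [Li], and finiteness is decided by dimension conditions on subspaces [BCCT].

Cowling, Li and Liang [CLL] recently studied the forward inequality for homomorphisms of compact and homogeneous Lie groups. They found that noncommutativity leaves few inequalities; on the Heisenberg group only Hölder's survives. However, the maps in the best known nonabelian examples, Young's inequality and the Heisenberg Loomis–Whitney inequality, are not homomorphisms. They are quotient maps $G\to G/L$ with $L$ not normal. Our aim is to find what replaces gaussians and subspaces when the subgroups are arbitrary.

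Throughout, $G$ is a connected Lie group of dimension $n\ge1$, either compact or simply connected and nilpotent. Subgroups are closed and connected unless we say otherwise. We fix an inner product on the Lie algebra $\mathfrak g$, invariant in the compact case. It determines invariant measures on subgroups and on their coset spaces, all written $|\cdot|$.

**Definition 1.1.** A *datum* consists of subgroups $H_1,\dots,H_I$ whose Lie algebras generate $\mathfrak g$, subgroups $L_1,\dots,L_J$, and positive numbers $b_i$ and $c_j$. An *input* is a family of nonempty relatively compact open sets $A_i\subseteq H_i$. We write
$$S=\bigcup_i A_i^{-1}A_i .$$

**Definition 1.2.** For a positive integer $m$, the constant $\mathbf{FR}_m$ is the least $C\le\infty$ such that all inputs satisfy
$$\prod_i|A_i|^{b_i}\le C\prod_j|S^mL_j/L_j|^{c_j}.\tag{1.1}$$

By outer approximation, (1.1) extends to compact sets. When $J=1$ and $L_1$ is trivial, it is a Barthe inequality for sets. Some repetition of factors is unavoidable: two lines generate the first Heisenberg group, but their product is null. When $I=1$, $H_1=G$ and $b_1=1$, it is a weakened form of the forward inequality
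$$|A|\le C\prod_j|AL_j/L_j|^{c_j}.\tag{1.2}$$

Here is the earlier work on non-normal subgroups that we know; it concerns the forward inequality. One-dimensional fibres are treated locally, up to endpoints, by Tao and Wright [TW] and Stovall [St]. Loomis–Whitney inequalities on Heisenberg and related step two groups are proved in [FP, MZ]. For larger subgroups of the Heisenberg group, Huang and Stovall [HS] give necessary conditions and sufficient conditions, which differ in general; see also [Hu]. Wu and Yang [WY] find the sharp Young constant on second countable locally compact groups.

Two notions are needed to state our results.

**Definition 1.3.** A *Lie ellipsoid* is a nondegenerate centred ellipsoid $B\subset\mathfrak g$ such that $[u,v]\in B$ whenever $u,v\in B$. If $G$ is compact, we also require $B$ to lie in the unit ball. We write $B/\mathfrak l$ for the image of $B$ in $\mathfrak g/\mathfrak l$, and set
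$$\mathbf E=\sup_B\frac{\prod_i|B\cap\mathfrak h_i|^{b_i}}{\prod_j|B/\mathfrak l_j|^{c_j}},$$
where $B$ runs over all Lie ellipsoids.

**Definition 1.4.** A *filtration* is an increasing sequence $(V_k)_{k\in\mathbb Z}$ of subspaces of $\mathfrak g$, equal to $\{0\}$ for very negative $k$ and to $\mathfrak g$ for large $k$, such that $[V_k,V_l]\subseteq V_{k+l}$. If $G$ is compact, we also require $V_{-1}=\{0\}$. The *degree* of a subspace $\mathfrak h$ is
$$\deg\mathfrak h=\sum_k k\,\bigl(\dim(\mathfrak h\cap V_k)-\dim(\mathfrak h\cap V_{k-1})\bigr).$$

Our first theorem shows that Lie ellipsoids play the part of gaussians.

**Theorem A.** *There is an integer $m_0$, depending only on $n$, with the following property. For every input there is a Lie ellipsoid $B$ such that*
$$|A_i|\le C\,|B\cap\mathfrak h_i|\qquad\text{and}\qquad|B/\mathfrak l|\le C_L\,|S^{m_0}L/L|$$
*for all $i$ and all subgroups $L$. The constants do not depend on the input. In the nilpotent case they depend only on $n$.*

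The second is the finiteness criterion.

**Theorem B.** *For every datum and every $m\ge m_0$, the following are equivalent:*

*(a) $\mathbf{FR}_m$ is finite;*

*(b) $\mathbf E$ is finite;*

*(c) every filtration satisfies*
$$\sum_i b_i\deg\mathfrak h_i\ \ge\ \sum_j c_j(\deg\mathfrak g-\deg\mathfrak l_j).\tag{1.3}$$

*For fixed subgroups, (c) amounts to finitely many linear inequalities in the exponents, with integer coefficients. In the nilpotent case, $\mathbf{FR}_m$ and $\mathbf E$ are comparable, with constants depending only on $n$, $m$ and the exponents.*

A *$K$-approximate subgroup* is a symmetric, relatively compact, open neighbourhood $A$ of the identity such that $K$ left translates of $A$ cover $A^2$. For these sets we obtain (1.2) itself.

**Theorem C.** *Given subgroups $L_j$ and positive numbers $c_j$, the following are equivalent:*

*(a) there are $C$ and $\kappa$ such that $|A|\le CK^\kappa\prod_j|AL_j/L_j|^{c_j}$ for all $K$ and all $K$-approximate subgroups $A$;*

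*(b) every filtration satisfies $\deg\mathfrak g\ge\sum_jc_j(\deg\mathfrak g-\deg\mathfrak l_j)$.*

In particular, (b) is necessary for (1.2) to hold for all open sets. We do **not** prove that it is sufficient, and that question is not settled here.

The method also applies to submanifolds. It gives a Haar measure version of the Larsen–Pink inequality for finite sets [LP, BGT]; de Saxcé [Sa] has a version for covering numbers, with a small power loss.

**Theorem D.** *Suppose that $G$ is compact and $\mathfrak g$ is simple. Let $\Sigma_0$ be a finite set that contains the identity and generates a dense subgroup, and let $M$ be a compact real algebraic submanifold of $G$ of dimension $k\geq 1$. There is a constant $C$ such that every symmetric open set $A\supseteq\Sigma_0$ satisfies*
$$|A\cap M|\le C\,|A^{2m_0}|^{k/n}.$$
*The exponent $k/n$ cannot be increased.*

The analytic tool is Guth's visibility theorem [Gu]. Combining it with Bézout's theorem to prove Brascamp–Lieb inequalities is an idea of Zhang [Zh], developed in [ZK, Du, Gr2]. Estimating sets through Jacobians of long products goes back to Christ [Ch], and Lie ellipsoids are relatives of the balls of [NSW]. The step that brings in the bracket is to bound the average Jacobian of a long word from below by its value at a point where the word cancels completely. There the derivatives are arbitrary conjugates of the tangent vectors supplied by Guth's theorem, and these generate a Lie ellipsoid.

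Section 2 collects the tools. Section 3 proves Theorem A. Section 4 proves Theorems B and C and gives examples, and Section 5 proves Theorem D.

## 2. Preliminaries

### 2.1. Conventions

In the nilpotent case we use exponential coordinates. The group operations are then polynomial, subgroups are subspaces, and Haar measures are Lebesgue measures. In the compact case we realise $G$ as a real algebraic group of orthogonal matrices, and polynomials are polynomials in the matrix entries.

A *base* is a subgroup in the nilpotent case. In the compact case it is any compact, real-analytic, semialgebraic submanifold of $G$ of pure dimension, with its Riemannian measure. This includes subgroups, and finite sets with counting measure. Tangent spaces of bases are identified with subspaces of $\mathfrak g$ by left translation.

A base of dimension $k\geq 1$ is covered by finitely many connected *charts*. On each, a linear function of the coordinates is a diffeomorphism onto an open subset of $\mathbb R^k$ that changes measure by a bounded factor. In the nilpotent case the whole subgroup is one chart.

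The constants implicit in $\lesssim$ and $\approx$ never depend on the sets $A_i$. In Sections 2 and 3 they depend only on $n$ in the nilpotent case. In the compact case they may also depend on $G$ and on the bases and subgroups involved. For convex sets, $\approx$ means that each lies in a bounded dilate of the other.

By John's theorem, a symmetric convex body $W$ and a subspace $U$ satisfy
$$|W|\approx|W\cap U|\,|W/U|.\tag{2.1}$$

For a subgroup $L$ of codimension $s$, let $\omega_L(w_1,\dots,w_s)$ be the determinant of the images of $w_1,\dots,w_s$ in $\mathfrak g/\mathfrak l$. The invariant density on $G/L$ pulls back to the left-invariant extension of $|\omega_L|$.

### 2.2. Two lemmas of linear algebra

The first lemma is a standard consequence of trace identities; compare [Pr].

**Lemma 2.1.** *There is a positive integer $r$, depending only on $n$, such that for all $g_0,\dots,g_r\in G$ the operator $\operatorname{Ad}(g_0\cdots g_r)$ is a linear combination of the operators $\operatorname{Ad}(g)$, where $g$ runs over products of at most $r$ of the $g_i$. The coefficients are bounded in terms of $n$.*

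*Proof.* By the Nagata–Higman theorem [Hi], for a suitable $r$ there is an identity
$$X_0\cdots X_r=\sum_\iota a_\iota\,y_\iota^n\,a'_\iota$$
in the free associative algebra over $\mathbb Q$, where the $y_\iota$ have no constant term. Substitute $n\times n$ matrices and replace each $y_\iota^n$ by the lower powers given by the Cayley–Hamilton theorem. Then keep the part that is homogeneous of degree one in each $X_i$.

Every term now contains the trace of a nonempty word, so its matrix factor is a word of length at most $r$. Finally, $|\operatorname{trace}\operatorname{Ad}(g)|\le n$ for all $g\in G$, since $\operatorname{Ad}(g)$ is orthogonal or unipotent. ∎

We set $m_0=n(2r+1)$. The next lemma is of a kind used by Gressman [Gr1].

**Lemma 2.2.** *Let $\mathcal F$ be a $d$-dimensional space of integrable functions on a probability space. There is a set of probability at least $3/4$ at every point $x$ of which $|f(x)|\le4d\,\|f\|_1$ for all $f\in\mathcal F$.*

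*Proof.* Discard a null set off which all null functions in $\mathcal F$ vanish. Take an Auerbach basis $(f_a)$ for the $L^1$ norm modulo null functions. Then $\|f_a\|_1=1$ and $|f|\le\|f\|_1\sum_a|f_a|$. The set where $\sum_a|f_a|\le4d$ has probability at least $3/4$. ∎

### 2.3. Unit forms and Bézout's theorem

A *unit form* is a one-form
$$\alpha=d^{-1}\chi(p)\,\mathrm dp,$$
where $d\ge1$, $p$ is a polynomial of degree at most $d$, and $\chi$ is a bounded nonnegative Borel function on $\mathbb R$ with $\int\chi\le1$.

A random unit form on a base defines seminorms $N_x(v)=\mathbb E|\alpha_x(v)|$, which will always be finite. We call the sets $C(x)=\{v:N_x(v)\le1\}$ its *balls*.

Suppose that $\alpha$ is an integrable random covector on a $t$-dimensional euclidean space and that $N=\mathbb E|\alpha(\cdot)|$ is a norm. Then independent copies satisfy
$$\mathbb E|\alpha_1\wedge\dots\wedge\alpha_t|\approx|\{N\le1\}|^{-1}.\tag{2.2}$$
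Indeed, the left side is a fixed multiple of the volume of the zonoid with support function $N$, and this zonoid is the polar of $\{N\le1\}$.

**Lemma 2.3.** *For $1\le i\le q\le2m_0$, let $E_i$ be a compact subset of a base $M_i$, carrying a random unit form whose balls $C_i(x)$ are convex bodies for $x\in E_i$. Put $\Omega=\prod_iE_i$ and $\mathbf C(x)=\prod_iC_i(x_i)$. Let $\Pi(x)=x_1^{\pm1}\cdots x_q^{\pm1}$, let $L$ be a subgroup, and let $F(x)=\Pi(x)L$. Then*
$$\int_\Omega\frac{|\mathrm dF_x(\mathbf C(x))|}{|\mathbf C(x)|}\,\mathrm dx\lesssim|F(\Omega)|.\tag{2.3}$$
*In particular, $\int_{E_i}|C_i(x)|^{-1}\,\mathrm dx\lesssim1$.*

*Proof.* Let $X=\prod_iM_i$ and $t=\dim X-\dim(G/L)$. We may assume that $t\geq0$.

Take unit forms $\alpha_a=d_a^{-1}\chi_a(p_a)\,\mathrm dp_a$ on $X$, where $1\le a\le t$. For each $y\in G/L$, the regular points of $F$ in $F^{-1}(y)$ form a semialgebraic set of dimension at most $t$ and bounded complexity. This set lies in a complex algebraic set of dimension $t$ and bounded degree. By Bézout's theorem, for almost every $\tau\in\mathbb R^t$ it contains $\lesssim\prod_ad_a$ solutions of $(p_1,\dots,p_t)=\tau$. The area formula for $(F,p_1,\dots,p_t)$ therefore gives
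$$\int_\Omega|F^*\mathrm dy\wedge\alpha_1\wedge\dots\wedge\alpha_t|\lesssim|F(\Omega)|.$$

Now choose the $\alpha_a$ independently: pick a factor $M_i$ uniformly at random and use its random form. The balls of the resulting random form on $X$ are comparable to $\mathbf C(x)$. Where $\mathrm dF_x$ is onto, apply (2.2) in its kernel and then (2.1). This shows that the expectation of the integrand is comparable to $|\mathrm dF_x(\mathbf C(x))|/|\mathbf C(x)|$. Elsewhere both vanish. This proves (2.3).

The last assertion is the case where $q=1$ and $L=G$. ∎

### 2.4. Guth's visibility theorem

We use the following result of Guth [Gu, Section 6]; see also [CV]. It is elementary when $k=1$.

**Theorem 2.4.** *Let $\mathcal Q$ be a nonempty finite set of unit lattice cubes in $\mathbb R^k$, and let $R$ be a positive integer. There is a random polynomial $p$ of degree at most $C_k(R\,\#\mathcal Q)^{1/k}$, uniformly distributed on a small ball in the unit sphere of a space of all polynomials up to a given degree, with the following property. If*
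$$V_Q(v)=\mathbb E\int_{Q\cap\{p=0\}}|v\cdot\mathbf n|\,\mathrm d\mathcal H^{k-1},$$
*where $\mathbf n$ is the unit normal, then for all $Q\in\mathcal Q$,*
$$\bigl|\{v:|v|\le1,\ V_Q(v)\le1\}\bigr|\le C_k/R .$$

**Corollary 2.5.** *Let $E\subset\mathbb R^k$ be a finite union of cubes of a cubical lattice. There is a random unit form whose balls $C(x)$, for $x\in E$, are uniformly bounded convex bodies with $|C(x)|\lesssim|E|$.*

*Proof.* By scaling, we may suppose that the cubes have side one. Suppose that $E\subseteq[-\ell,\ell]^k$. Take $R$ so large that the degree bound $D=C_k(R|E|)^{1/k}$ is at least $2\ell$.

Let $\chi_\eta=(2\eta)^{-1}1_{(-\eta,\eta)}$ and
$$V_Q^\eta(v)=\mathbb E\int_Q\chi_\eta(p)\,|\partial_vp|\,\mathrm dx .$$
Integrating along lines parallel to $v$ shows that $V_Q^\eta(v)\lesssim D|v|$, uniformly in $\eta$.

Almost surely the zero set of $p$ is regular and meets $\partial Q$ in an $\mathcal H^{k-1}$-null set. So the coarea formula and Fatou's lemma give $\liminf_{\eta\to0}V_Q^\eta(v)\ge V_Q(v)$. These seminorms are equicontinuous and there are finitely many cubes. Hence we may fix $\eta$ such that $V_Q^\eta(v)+|v|\ge V_Q(v)$ for all $v$ and $Q$.

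With probability $1/2$, take the form $D^{-1}\chi_\eta(p)\,\mathrm dp$, translated by a uniform random vector in $[-1,1]^k$. Otherwise take $(2\ell)^{-1}1_{[-\ell,\ell]}(x_a)\,\mathrm dx_a$, for a uniform random index $a$. For $x\in Q$,
$$N_x(v)\gtrsim D^{-1}\bigl(V_Q^\eta(v)+|v|\bigr)\ge D^{-1}\max\{V_Q(v),|v|\}.$$
Thus the balls are uniformly bounded and $|C(x)|\lesssim D^k/R\lesssim|E|$. ∎

## 3. The Lie ellipsoid of a product set

Let $\mathcal P$ be the space of polynomials on $G$ of degree at most $2n^2$. It contains every product of at most $n$ matrix entries of $\operatorname{Ad}(x)$ or $\operatorname{Ad}(x^{-1})$.

We first attach to each set a point and a convex body of tangent vectors.

**Lemma 3.1.** *Let $A$ be a nonempty relatively compact open subset of a base $M$. There are a compact set $E\subseteq A$, a set $E'\subseteq E$, a point $z\in E'$, a random unit form with balls $C(x)$, and bounded Borel maps $u_1,\dots,u_n\colon E\to\mathfrak g$, with the following properties.*

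*(i) For $x\in E$, we have $C(x)\approx\operatorname{conv}\{\pm u_1(x),\dots,\pm u_n(x)\}$ and $|C(x)|\lesssim|E|$.*

*(ii) $|A|\lesssim|C(z)|$.*

*(iii) $|P(x)|\lesssim|E|^{-1}\int_E|P|$ for all $P\in\mathcal P$ and $x\in E'$.*

*(iv) $|f(z)|\lesssim|E|^{-1}\int_E|f|$ for all $f\in\mathcal F$, where $\mathcal F$ is spanned by the products of elements of $\mathcal P$ with coordinates of the $u_l$.*

*(v) $|\mathrm dP_z(v)|\lesssim\sup_{E'}|P|$ for all $P\in\mathcal P$ and $v\in C(z)$.*

*If $M$ is finite, then $E=E'=A$.*

*Proof.* If $M$ is finite, take the form and the $u_l$ to be zero.

Otherwise, choose a chart $U$ and a set $E\subseteq A\cap U$ that is a finite union of lattice cubes in the chart, with $|E|\gtrsim|A|$. Apply Lemma 2.2 to $\mathcal P$ and normalised measure on $E$. This gives $E'$ satisfying (iii), with $|E'|\ge\frac34|E|$.

Since $U$ is connected and analytic, $\sup_{E'}|P|$ is a norm on $\mathcal P|_U$. Let $(P_a)$ be an Auerbach basis for this norm. Define a random unit form as follows. With probability $1/2$, use the form of Corollary 2.5, pulled back by the chart. Otherwise use
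$$(4n^2)^{-1}\,1_{[-1,1]}(P_a)\,\mathrm dP_a$$
for a uniform random index $a$.

The first alternative makes the balls uniformly bounded on $E$, with $|C(x)|\lesssim|E|$. The second gives $N_x(v)\gtrsim\sum_a|\mathrm dP_a(v)|$ at every $x\in E'$. So (v) holds for every choice of $z$ in $E'$.

Let $u_1(x),\dots,u_n(x)$ be the columns of the positive semidefinite square root of the matrix
$$|C(x)|^{-1}\int_{C(x)}vv^{\mathsf T}\,\mathrm dv .$$
Then (i) holds, by John's theorem.

By Lemma 2.2, (iv) holds for at least three quarters of the points of $E$. By the last assertion of Lemma 2.3 and Chebyshev's inequality, so does (ii). Choose $z\in E'$ satisfying both. ∎

The next proposition is the main step.

**Proposition 3.2.** *Let $A_i$ be nonempty relatively compact open subsets of bases $M_i$, and let $S=\bigcup_iA_i^{-1}A_i$. Take $E_i'$ and $z_i$ from Lemma 3.1, and let $\Sigma=\bigcup_i(E_i')^{-1}E_i'$. There are a compact symmetric convex set $W\subset\mathfrak g$ and a constant $C\lesssim 1$ such that:*

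*(a) $|A_i|\lesssim|W\cap T_{z_i}M_i|$ for all $i$;*

*(b) $\operatorname{Ad}(g)W\subseteq CW$ for all $g\in\Sigma$;*

*(c) $[u,w]\in CW$ for all $u,w\in W$;*

*(d) $|W/\mathfrak l|\lesssim|S^{m_0}L/L|$ for every subgroup $L$.*

*If $G$ is compact, then $W$ lies in the ball of radius $C$.*

*Proof.* We add the subscript $i$ to the objects that Lemma 3.1 attaches to $A_i$. The set $\Sigma$ is symmetric and bounded, and contains the identity. Let $W$ be the closed convex hull of the vectors
$$\pm\operatorname{Ad}(g)\,u_{i,l}(z_i)\qquad(g\in\Sigma^r,\ \text{all } i\text{ and }l),\tag{3.1}$$
which we call generators.

Part (a) follows from (i) and (ii), and part (b) from Lemma 2.1. In the compact case, (v) applied to the matrix entries bounds $C_i(z_i)$. Since $\operatorname{Ad}(g)$ is orthogonal, $W$ is bounded as claimed.

To prove (c), take $w\in W$ and a linear functional $\lambda$ with $|\lambda|\le1$ on $W$. The function
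$$P(x)=\lambda\bigl(\operatorname{Ad}(z_i^{-1}x)w\bigr)$$
belongs to $\mathcal P$. By (b), it is bounded by $C$ on $E_i'$. Moreover $\mathrm dP_{z_i}(v)=\lambda([v,w])$ for $v\in T_{z_i}M_i$. By (i), (v) and the bipolar theorem, $[u_{i,l}(z_i),w]$ lies in a bounded dilate of $W$. Now
$$[\operatorname{Ad}(g)u,w]=\operatorname{Ad}(g)[u,\operatorname{Ad}(g^{-1})w],$$
so $2r$ applications of (b) give the same conclusion for every generator. Part (c) follows by convexity.

It remains to prove (d). Let $s=\dim(G/L)$; the case $s=0$ is trivial. By multilinearity, $|W/\mathfrak l|$ is at most $2^s$ times the supremum of $|\omega_L(w_1,\dots,w_s)|$ over generators. So fix nonzero generators
$$w_a=\operatorname{Ad}(g_a)\,u_{i_a,l_a}(z_{i_a})\qquad(1\le a\le s).$$
It suffices to show that
$$|\omega_L(w_1,\dots,w_s)|\lesssim|S^{m_0}L/L|.\tag{3.2}$$

Each $g_a$ is a product of $r$ factors $y^{-1}y'$, where $y$ and $y'$ lie in a common set $E_i'$. Replace each such $y$ and $y'$ by a new variable ranging over the corresponding $E_i$. This gives a word $\gamma_a$. Let $\tilde\gamma_a$ be a copy of $\gamma_a$ in new variables, and let $x_a$ and $x_a'$ be further variables ranging over $E_{i_a}$. Define
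$$\Pi=\prod_{a=1}^s\gamma_a\,x_a^{-1}x_a'\,\tilde\gamma_a^{-1}.$$
Each variable occurs once, and there are at most $2m_0$ of them. On the product $\Omega$ of their ranges, $\Pi$ takes values in $S^{s(2r+1)}\subseteq S^{m_0}$.

Let $Q_a$ be the part of the word to the right of $x_a'$. The left-trivialised derivative of $\Pi$ in the variable $x_a'$, in the direction $u_{i_a,l_a}(x_a')$, is
$$\xi_a=\operatorname{Ad}(Q_a^{-1})\,u_{i_a,l_a}(x_a').$$
Put $\Delta=\omega_L(\xi_1,\dots,\xi_s)$.

In the notation of Lemma 2.3, property (i) gives $|\Delta|\lesssim|\mathrm dF(\mathbf C)|$ and $|\mathbf C|\lesssim|\Omega|$ throughout $\Omega$. Hence
$$\frac1{|\Omega|}\int_\Omega|\Delta|\lesssim|S^{m_0}L/L|.\tag{3.3}$$

Fix all variables but one. If the free variable is some $x_a'$, then $\Delta$ belongs to the space $\mathcal F$ of property (iv). Otherwise $\Delta$ belongs to $\mathcal P$.

Let $x^*\in\Omega$ be the point at which $x_a=x_a'=z_{i_a}$, and the variables of both $\gamma_a$ and $\tilde\gamma_a$ take the values originally used to write $g_a$. All its coordinates lie in the sets $E_i'$. Applying (iii) or (iv) to one variable at a time, we obtain
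$$|\Delta(x^*)|\lesssim\frac1{|\Omega|}\int_\Omega|\Delta|.\tag{3.4}$$

At $x^*$ each of the $s$ blocks of $\Pi$ is the identity. So $Q_a=g_a^{-1}$ and $\xi_a=w_a$. Thus (3.3) and (3.4) give (3.2). ∎

*Proof of Theorem A.* Apply Proposition 3.2 with $M_i=H_i$, so that $T_{z_i}M_i=\mathfrak h_i$. By (a) and (c), the span of $W$ is a subalgebra containing every $\mathfrak h_i$, so it is $\mathfrak g$.

By (c), a fixed small multiple $B$ of the John ellipsoid of $W$ is a Lie ellipsoid. Since $B\approx W$, the conclusions follow from (a) and (d). ∎

## 4. The finiteness criterion

From now on, constants may also depend on $m$ and on the exponents. We first show that Lie ellipsoids provide test sets.

**Lemma 4.1.** *For each positive integer $q$ there is $\varepsilon>0$ with the following property. If $B$ is a Lie ellipsoid and $U=\exp(\varepsilon\operatorname{int}B)$, then*
$$|U\cap H|\gtrsim|B\cap\mathfrak h|\qquad\text{and}\qquad|U^qL/L|\lesssim|B/\mathfrak l|$$
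*for all subgroups $H$ and $L$. Moreover $U$ is a $K$-approximate subgroup with $K\lesssim1$. The constants may depend on $q$ but not on $B$.*

*Proof.* The norm with unit ball $B$ satisfies $\|[u,v]\|\le\|u\|\,\|v\|$. By the Baker–Campbell–Hausdorff series, we may choose $\varepsilon$ independently of $B$ so that $U^{q+2}\subseteq\exp B$.

In the nilpotent case, $\exp$ preserves measure on every subalgebra. In the compact case $B$ lies in the unit ball, where the Jacobian of $\exp$ is bounded. For small $\varepsilon$, the map $\exp$ is also injective on $\varepsilon B\cap\mathfrak h$, with Jacobian bounded below. This proves the first inequality, and also shows that $|\exp B|\lesssim|B|$.

By the quotient integral formula,
$$|U^qL/L|\,|U\cap L|\le|U^{q+1}|\lesssim|B|.$$
The second inequality follows from the first and (2.1).

Finally, choose $\varepsilon'$, independent of $B$, such that $U_0=\exp(\varepsilon'\operatorname{int}B)$ satisfies $U_0^2\subseteq U$. A maximal disjoint family of sets $xU_0$ with $x\in U^2$ has at most $|U^3|/|U_0|\lesssim1$ members. The corresponding sets $xU$ cover $U^2$. ∎

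Next we pass from ellipsoids to filtrations, by an argument in the style of the Hilbert–Mumford criterion.

**Proposition 4.2.** *The constant $\mathbf E$ is finite if and only if (1.3) holds for all filtrations. For fixed subgroups, this condition is given by finitely many linear inequalities in the exponents, with integer coefficients.*

*Proof.* For an ordered orthonormal basis $e=(e_1,\dots,e_n)$ of $\mathfrak g$, let $\Gamma(e)$ be the cone of all $\sigma\in\mathbb R^n$ such that

- $\sigma_1\le\dots\le\sigma_n$;
- $\sigma_c\le\sigma_a+\sigma_b$ whenever $\langle[e_a,e_b],e_c\rangle\ne0$;
- $\sigma_1\ge0$, if $G$ is compact.

For a subspace $\mathfrak h$, let $\mathcal I(\mathfrak h)$ be the set of indices $a$ at which the dimension of $\mathfrak h\cap\operatorname{span}(e_1,\dots,e_a)$ jumps. Put $d_\sigma(\mathfrak h)=\sum_{a\in\mathcal I(\mathfrak h)}\sigma_a$ and
$$\Lambda_e(\sigma)=\sum_ib_i\,d_\sigma(\mathfrak h_i)-\sum_jc_j\bigl(d_\sigma(\mathfrak g)-d_\sigma(\mathfrak l_j)\bigr).$$

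An integer point of $\Gamma(e)$ defines a filtration $V_k=\operatorname{span}\{e_a:\sigma_a\le k\}$ whose degree function is $d_\sigma$, and every filtration arises in this way. The cones are rational. So (1.3) holds for all filtrations if and only if $\Lambda_e\ge0$ on $\Gamma(e)$ for all $e$. Only finitely many cones and families of jump sets occur. Testing on integer generators of these cones proves the last assertion.

Suppose that $\mathbf E$ is finite, and take $\sigma\in\Gamma(e)$. For $0<t\le1$, let $B_t$ be the ellipsoid with semiaxes $\delta t^{\sigma_a}e_a$. For a small fixed $\delta$, all $B_t$ are Lie ellipsoids.

A subspace $\mathfrak h$ has a basis of vectors $h_a\in e_a+\operatorname{span}(e_1,\dots,e_{a-1})$, where $a\in\mathcal I(\mathfrak h)$. The vectors $t^{\sigma_a}h_a$ lie in a bounded dilate of $B_t$. Also $\mathfrak h$ projects isomorphically onto the coordinates in $\mathcal I(\mathfrak h)$. Hence $|B_t\cap\mathfrak h|\approx t^{d_\sigma(\mathfrak h)}$, with constants independent of $t$. By (2.1), the ratio in Definition 1.3 is comparable to $t^{\Lambda_e(\sigma)}$. Letting $t\to0$ gives $\Lambda_e(\sigma)\ge0$.

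Conversely, suppose that (1.3) always holds, but that the ratio tends to infinity along Lie ellipsoids $B_\nu$. Write their semiaxes as $\exp(-\sigma_a^\nu)\,e_a^\nu$, with $e^\nu$ orthonormal and $\sigma^\nu$ increasing. Passing to a subsequence, we may assume that $e^\nu\to e$. In the rest of the proof, $C$ is independent of $\nu$.

If $\langle[e_a,e_b],e_c\rangle\ne0$, then $|\langle[e_a^\nu,e_b^\nu],e_c^\nu\rangle|$ is bounded below for large $\nu$. Since $B_\nu$ is a Lie ellipsoid, it follows that
$$\sigma_c^\nu\le\sigma_a^\nu+\sigma_b^\nu+C.$$
So $\sigma^\nu$ satisfies the inequalities defining $\Gamma(e)$ up to a bounded error. By Hoffman's lemma [Ho], it stays within a bounded distance of $\Gamma(e)$. Hence $\Lambda_e(\sigma^\nu)\ge-C$.

The projection of $\mathfrak h$ onto the coordinates in $\mathcal I(\mathfrak h)$ is invertible in the basis $e$. It is therefore uniformly invertible in the bases $e^\nu$ for large $\nu$, and so
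$$|B_\nu\cap\mathfrak h|\le C\exp(-d_{\sigma^\nu}(\mathfrak h)).$$
Apply this to each $\mathfrak h_i$ and each $\mathfrak l_j$, and use (2.1). The ratio is at most $C\exp(-\Lambda_e(\sigma^\nu))$, which is bounded. This is a contradiction. ∎

*Proof of Theorem B.* Given an input, take $B$ from Theorem A. Since $S^{m_0}\subseteq S^m$,
$$\prod_i|A_i|^{b_i}\lesssim\prod_i|B\cap\mathfrak h_i|^{b_i}\le\mathbf E\prod_j|B/\mathfrak l_j|^{c_j}\lesssim\mathbf E\prod_j|S^mL_j/L_j|^{c_j}.$$
So $\mathbf{FR}_m\lesssim\mathbf E$.

Conversely, given a Lie ellipsoid, take $U$ from Lemma 4.1 with $q=2m$, and let $A_i=U\cap H_i$. Then $S^m\subseteq U^{2m}$, and the lemma gives $\mathbf E\lesssim\mathbf{FR}_m$. Proposition 4.2 completes the proof. ∎

*Proof of Theorem C.* Consider the datum with $I=1$, $H_1=G$ and $b_1=1$.

If (b) holds, then Theorem B gives
$$|A|\lesssim\prod_j|A^{2m_0}L_j/L_j|^{c_j}.$$
The set $A^{2m_0}$ is covered by $K^{2m_0-1}$ left translates of $A$, and the measures on the $G/L_j$ are invariant. So (a) holds.

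If (a) holds, then testing on the sets $U$ of Lemma 4.1 shows that $\mathbf E$ is finite. Proposition 4.2 then gives (b). ∎

We conclude this section with some examples.

**Example 4.3.** If $G$ is a vector space, every flag is allowed. Condition (1.3) then reduces to
$$\sum_ib_i\dim(V\cap\mathfrak h_i)\le\sum_jc_j\dim\bigl(V/(V\cap\mathfrak l_j)\bigr)$$
for all subspaces $V$, with equality when $V=\mathfrak g$. These are the euclidean conditions.

If $G$ is compact, a subalgebra $\mathfrak s$ defines the filtration with $V_0=\mathfrak s$ and $V_1=\mathfrak g$. When $\mathfrak s$ is an ideal and the $L_j$ are normal, condition (b) of Theorem C for this filtration is the codimension condition of [CLL].

**Example 4.4.** Let $G$ be the first Heisenberg group, with $[X,Y]=Z$, and let $H_1$ and $H_2$ be the one-parameter subgroups generated by $X$ and $Y$.

If these have degrees $k$ and $l$ in some filtration, then $Z\in V_{k+l}$, so $\deg\mathfrak g\le2(k+l)$. Equality holds when $X$, $Y$ and $Z$ are given the weights $k$, $l$ and $k+l$, for any integers $k$ and $l$. Thus
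$$|A_1|^{b_1}|A_2|^{b_2}\lesssim|S^{m_0}|$$
holds exactly when $b_1=b_2=2$. The same calculation with $L_j=H_j$ gives the exponents $c_1=c_2=2/3$ of [FP].

**Example 4.5.** On compact groups it is not enough to replace the ideals of [CLL] by subalgebras. Let $G=\mathrm{SU}(3)$, let $H_1$ and $H_2$ be circles whose Lie algebras generate $\mathfrak g$, let $L_1$ be trivial, and take $b_1=b_2=7$ and $c_1=1$.

A proper subalgebra that contains one of the $\mathfrak h_i$ omits the other and has codimension at most $7$. So (1.3) holds for all filtrations defined by subalgebras.

Now let $V_k$ be spanned by the brackets of length at most $k$ in the two generators. The dimensions of $V_1$, $V_2$ and $V_3$ are at most $2$, $3$ and $5$. Hence
$$\deg\mathfrak g\ge8+6+5+3=22>14=b_1\deg\mathfrak h_1+b_2\deg\mathfrak h_2,$$
and $\mathbf{FR}_m$ is infinite for every $m$.

## 5. Submanifolds of compact simple groups

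*Proof of Theorem D.* We may suppose that $A\cap M$ is nonempty. Apply Proposition 3.2 to the subset $A\cap M$ of the base $M$ and to the whole of the finite base $\Sigma_0$. Then $S\subseteq A^2$, and $\Sigma$ contains $\Sigma_0$ and its inverse.

The adjoint representation of $G$ is absolutely irreducible. By density and Burnside's theorem, the operators $\operatorname{Ad}(g)$, where $g$ runs over the words of some bounded length in $\Sigma_0$ and its inverse, span $\operatorname{End}(\mathfrak g)$.

By part (b) of the proposition, $TW\subseteq C\|T\|W$ for all $T\in\operatorname{End}(\mathfrak g)$, with $C$ independent of $A$. So $W$ is comparable to a round ball, of radius $\rho$ say. Part (a), and part (d) with $L$ trivial, give
$$|A\cap M|\lesssim\rho^k\qquad\text{and}\qquad\rho^n\lesssim|A^{2m_0}|.$$
The inequality follows.

To see that the exponent is best possible, fix $x\in M$ and let $A$ be the $\rho$-neighbourhood of $\Sigma_0\cup\Sigma_0^{-1}\cup\{x,x^{-1}\}$. Then $|A\cap M|\gtrsim\rho^k$ and $|A^{2m_0}|\lesssim\rho^n$ as $\rho\to0$. ∎

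## References

[Ba] F. Barthe, On a reverse form of the Brascamp–Lieb inequality, *Invent. Math.* 134 (1998).

[BCCT] J. Bennett, A. Carbery, M. Christ and T. Tao, The Brascamp–Lieb inequalities: finiteness, structure and extremals, *Geom. Funct. Anal.* 17 (2008).

[BL] H. J. Brascamp and E. H. Lieb, Best constants in Young's inequality, its converse, and its generalization to more than three functions, *Adv. Math.* 20 (1976).

[BGT] E. Breuillard, B. Green and T. Tao, Approximate subgroups of linear groups, *Geom. Funct. Anal.* 21 (2011).

[CV] A. Carbery and S. I. Valdimarsson, The endpoint multilinear Kakeya theorem via the Borsuk–Ulam theorem, *J. Funct. Anal.* 264 (2013).

[Ch] M. Christ, Convolution, curvature, and combinatorics: a case study, *Int. Math. Res. Not.* (1998).

[CL] T. A. Courtade and J. Liu, Euclidean forward–reverse Brascamp–Lieb inequalities: finiteness, structure, and extremals, *J. Geom. Anal.* 31 (2021).

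[CLL] M. G. Cowling, J. Li and C.-W. Liang, The Brascamp–Lieb inequality on compact Lie groups and its extinction on homogeneous Lie groups, arXiv:2602.10647.

[Du] J. Duncan, An algebraic Brascamp–Lieb inequality, *J. Geom. Anal.* 31 (2021).

[FP] K. Fässler and A. Pinamonti, Loomis–Whitney inequalities in Heisenberg groups, arXiv:2104.06684.

[Gr1] P. T. Gressman, Geometric averaging operators and nonconcentration inequalities, arXiv:1906.04599.

[Gr2] P. T. Gressman, $L^p$-improving estimates for Radon-like operators and the Kakeya–Brascamp–Lieb inequality, arXiv:2008.01886.

[Gu] L. Guth, The endpoint case of the Bennett–Carbery–Tao multilinear Kakeya conjecture, *Acta Math.* 205 (2010).

[Hi] G. Higman, On a conjecture of Nagata, *Proc. Cambridge Philos. Soc.* 52 (1956).

[Ho] A. J. Hoffman, On approximate solutions of systems of linear inequalities, *J. Res. Nat. Bur. Standards* 49 (1952).

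[Hu] K. Huang, Finner-like inequalities in the Heisenberg group, arXiv:2603.17147.

[HS] K. Huang and B. Stovall, Inequalities of Brascamp–Lieb type on the Heisenberg group, arXiv:2401.02510.

[LP] M. Larsen and R. Pink, Finite subgroups of algebraic groups, *J. Amer. Math. Soc.* 24 (2011).

[Li] E. H. Lieb, Gaussian kernels have only Gaussian maximizers, *Invent. Math.* 102 (1990).

[MZ] S.-C. Mao and Y. Zhang, Loomis–Whitney inequalities on Reiter–Heisenberg groups, arXiv:2609.10091.

[NSW] A. Nagel, E. M. Stein and S. Wainger, Balls and metrics defined by vector fields I, *Acta Math.* 155 (1985).

[Pr] C. Procesi, The invariant theory of $n\times n$ matrices, *Adv. Math.* 19 (1976).

[Sa] N. de Saxcé, A product theorem in simple Lie groups, *Geom. Funct. Anal.* 25 (2015).

[St] B. Stovall, $L^p$ improving multilinear Radon-like transforms, *Rev. Mat. Iberoam.* 27 (2011).

[TW] T. Tao and J. Wright, $L^p$ improving bounds for averages along curves, *J. Amer. Math. Soc.* 16 (2003).

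[WY] J. Wu and F. Yang, Sharp Young inequalities on locally compact groups, arXiv:2612.03250.

[Zh] R. Zhang, The endpoint perturbed Brascamp–Lieb inequalities with examples, *Anal. PDE* 11 (2018).

[ZK] P. Zorin-Kranich, Kakeya–Brascamp–Lieb inequalities, *Collect. Math.* 71 (2020).
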